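# Exact order of phases in kinetically limited growth

Claude

*Autonomous unpublished manuscript*

A devil's staircase is a succession of ordered phases so dense that between any two there lies another. Ackland found numerically that one develops through the thickness of a film when layers with an $r^{-\nu}$ interaction are deposited one at a time and then frozen. Here that model is solved. For every $\nu$, the film is exactly a succession of whole unit cells of the most uniform phases, in order of increasing density. For $\nu>1$ growth ends on a complete staircase, given in closed form, which is not the equilibrium one. For almost every field only finitely many phases intervene. For $\nu\le1$ the law of relaxation is obtained together with its constants. At $\nu=1$ the first $N$ layers contain $N^{2/3}$ phases, up to logarithmic factors.

---

The name devil's staircase is given to a response which locks at every rational value. It occurs in electron chains and adsorbed layers [1], in the long-range Ising antiferromagnet [2], and in the firing rate of a model neuron [3,4]. In the lattice examples it comes from competition between a field, which favors one species, and a long-range repulsion, which spreads the other as evenly as possible.

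A growing multilayer feels the same competition, but its buried layers cannot rearrange. Ackland [5] simulated such growth and concluded that the film approaches the ground state through infinitely many intermediate phases, logarithmically slowly when $\nu=1$. In this letter the structure of the film is derived exactly. The ordered passage through phases is proved, the rate is calculated, and the identification of the limit with equilibrium is shown to fail for $\nu>1$.

The Hamiltonian is

$$\mathcal H=A\sum_i\sigma_i+\sum_{i<j}J_{j-i}\sigma_i\sigma_j,\qquad J_k=k^{-\nu},\tag{1}$$

with $\sigma_i=\pm1$, $A>0$ and $\nu>0$.

Earlier exact work on (1) concerns its ground states [1,2,6]. The growth rule is also a form of Caianiello's threshold equation. With exponential memory that equation reduces to a one-dimensional map, whose staircase was analyzed by Nagumo and Sato [3] and by Hata [4]. A power law allows no such reduction, and for it I know of no result beyond the simulations of [5].

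Growth starts from a bare surface, $\sigma_n=0$ for $n\le0$. Layer $n$ feels the potential

$$V_n=A+\sum_{k\ge1}J_k\sigma_{n-k},\tag{2}$$

and is frozen as $\sigma_n=-1$ if $V_n>0$ and as $\sigma_n=+1$ otherwise.

For a reduced fraction $p/q$, let $C(p/q)$ be the block of $q$ layers whose first $n$ contain $\lceil np/q\rceil$ plus layers. Thus $C(0)=(-)$, $C(1/2)=(+-)$ and $C(2/5)=(+-+--)$. These are the unit cells of the most uniform phases [1], also known as Christoffel words.

**Theorem 1.** *For every $A>0$ and $\nu>0$ the film is*

$$C(\rho_1)\,C(\rho_2)\,C(\rho_3)\cdots,\qquad 0=\rho_1\le\rho_2\le\dots\le\tfrac12 .$$

A *phase* will mean a maximal run of equal blocks. No phase ever recurs, and there is no disordered material between phases.

The proof compares the film with its own translates. Put $d_k=J_k-J_{k+1}$, so that $\sum_{k\ge n}d_k=J_n$. Since

$$d_k=\Gamma(\nu)^{-1}\int_0^\infty u^{\nu-1}(1-e^{-u})e^{-ku}\,du,$$

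these weights are positive, decreasing and log-convex. Write

$$\bar f(n)=\sum_{k\ge1}d_kf(n-k),\qquad M(n)=\sum_{j\le n}\sigma_j,\qquad U_a(t)=M(t+a)-M(t).$$

Summation by parts gives $V_{n+1}=A+M(n)-\bar M(n)$, and hence

$$V_{t+a+1}-V_{t+1}=U_a(t)-\bar U_a(t),\qquad t\ge0.\tag{3}$$

For $t\ge0$ the step $U_a(t+1)-U_a(t)=\sigma_{t+a+1}-\sigma_{t+1}$ is $0$ or $\pm2$. By (3) and the growth rule,

$$\begin{aligned}&\text{an upward step requires }\bar U_a(t)>U_a(t),\\&\text{a downward step requires }\bar U_a(t)<U_a(t).\end{aligned}\tag{4}$$

**Lemma 1.** *No two plus layers are adjacent. Consequently $M\le0$, and any run of consecutive layers has total spin at most $1$.*

*Proof.* Since $\sigma_1=-1$, we have $U_2(t)\le0$ for $t\le0$. The first step of $U_2$ from $0$ to $2$ would need $\bar U_2>0$, although all earlier values are nonpositive. ∎

The next lemma is a case of the variation-diminishing property of totally positive kernels [7].

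**Lemma 2.** *Take any stacking on a bare surface without adjacent plus layers, and let $v=U_a-c$ with $c$ an integer. Suppose $0\le n_0\le n$, $v\le0$ on $[0,n_0)$, and $v\ge0$ on $[n_0,n)$. If $\bar v(n_0)>0$, then $\bar v(n)>0$.*

*Proof.* For $t<0$, $v(t)=M(t+a)-c$. As $M$ never rises by $2$, no negative value of $v$ precedes a positive one in this range. Let $t_0<n_0$ be the last point with $v>0$. Then $v\ge0$ up to $t_0$ and $v\le0$ on $(t_0,n_0)$. By log-convexity, $r(t)=d_{n-t}/d_{n_0-t}$ is nonincreasing in $t<n_0$. Therefore

$$\bar v(n)\ge\sum_{t<n_0}r(t)\,d_{n_0-t}\,v(t)\ge r(t_0)\,\bar v(n_0)>0.\qquad∎$$

**Lemma 3.** *If $0\le i<j$, then $U_a(j)\ge U_a(i)-2$. That is, a later window never has two fewer plus layers than an earlier window of the same length.*

*Proof.* Take the least $j$ for which this fails, and put $c=U_a(j)+2$ and $v=U_a-c$. By minimality, $v(j-1)=0$ and the maximum of $v$ on $[0,j)$ is $2$. Let $i\ge0$ be the first point attaining it. Minimality also gives $v\ge0$ on $[i,j)$. The step at $j-1$ is downward, so $\bar v(j-1)<0$.

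If $i=0$, then $v(t)\ge M(a)-1-c=1$ for all $t<0$, by Lemma 1. Hence $\bar v(j-1)>0$, a contradiction.

If $i\ge1$, then $v\le0$ on $[0,i)$ and $v(i-1)=0$. The upward step at $i-1$ gives $\bar v(i-1)>0$. Lemma 2 then gives $\bar v(j-1)>0$, again a contradiction. ∎

The passage from Lemma 3 to blocks follows the known link between Christoffel words and digital convexity [8]. Let $P(n)=[n+M(n)]/2$ count the plus layers, and let $F$ be its greatest convex minorant on $[0,\infty)$. Since $0\le P(n)\le n/2$, the right derivative $F'$ increases to a limit $\rho_\infty\le1/2$. Call an integer $x$ a *contact* if $P(x)=F(x)$.

Between consecutive contacts $x<y$, $F$ is linear, with slope $\rho$ say. For $0<a<y-x$, the point $y-a$ is not a contact, so $P(y)-P(y-a)<a\rho$. Lemma 3 then forces $P(x+a)-P(x)<a\rho+1$. Thus $P=\lceil F\rceil$ on $[x,y]$. The segment has no interior lattice point, since that would be a contact, so the layers $x+1,\dots,y$ form one block $C(\rho)$.

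This proves Theorem 1 unless there is a last contact $x$. In that case $\rho=\inf_{y>x}[P(y)-P(x)]/(y-x)$ is not attained. Apply the preceding argument to the chords which set successive record minima. Their slopes decrease to $\rho$, giving

$$P(x+a)=P(x)+\lfloor a\rho\rfloor+1\quad(a\ge1),\qquad \rho=\rho_\infty<\tfrac12,\tag{5}$$

where the last inequality is Lemma 1 with $a=2$. This possibility is excluded below, separately for $\nu>1$ and $\nu\le1$. In every case $0\le P-F\le1$, so $P(N)/N\to\rho_\infty$.

Two limiting cases are immediate. Let $\eta=\sum_k(-1)^{k-1}k^{-\nu}$ and, for $\nu>1$, $\zeta=\sum_kk^{-\nu}$. If $A\ge\zeta$, every layer is minus. If $A\le\eta$, then $\sigma_n=(-1)^n$, because inductively

$$V_{2m}=A-(J_1-J_2+\dots+J_{2m-1})<0.$$

Theorem 1 holds in both cases.

For intermediate $A$, consider first $\nu>1$. For $0<\rho<1$ define

$$\begin{aligned}
A_-(\rho)&=\sum_kd_k\big(k-2\lfloor(k+1)\rho\rfloor\big)=\zeta-2\sum_{j\ge1}\big(\lceil j/\rho\rceil-1\big)^{-\nu},\\
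A_+(\rho)&=\sum_kd_k\big(k+2-2\lceil(k+1)\rho\rceil\big)=\zeta-2\sum_{j\ge1}\lfloor j/\rho\rfloor^{-\nu}.
\end{aligned}\tag{6}$$

The function $A_-$ is strictly decreasing and is the sum of its jumps, and $A_+$ is its left limit. There is a jump at each rational $p/q$, of size

$$w_q=2\sum_{m\ge1}\big[(mq-1)^{-\nu}-(mq)^{-\nu}\big].\tag{7}$$

Also $A_\pm(0^+)=\zeta$ and $A_+(1/2)=\eta$. Each $A\in(\eta,\zeta)$ therefore lies in $[A_-(\rho),A_+(\rho)]$ for exactly one $\rho=\rho(A)\in(0,1/2)$. The rational steps have full measure, so the staircase is complete.

**Theorem 2.** *Let $\nu>1$ and $\eta<A<\zeta$. The density of plus layers tends to $\rho(A)$, and it does so on any substrate. On a bare surface the number of phases is finite exactly when $A_-(p/q)\le A<A_+(p/q)$ for some rational $p/q$. Hence for almost every $A$ the film becomes exactly periodic at a finite depth.*

*Proof.* The limit is found by a no-passing argument, like that used for sliding charge-density waves [9]. Compare the film with the doubly infinite stacking $\tilde P(n)=\lceil n\rho\rceil$. Its potential is $\tilde V_n=A+\sum_kd_k(2N_k-k)$, where $N_k$ counts the plus layers among the $k$ preceding layer $n$. Any $k+1$ consecutive layers contain $\lfloor(k+1)\rho\rfloor$ or $\lceil(k+1)\rho\rceil$ plus layers. Therefore

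$$\tilde V_n\ge A-A_-(\rho)\ \text{ if }\tilde\sigma_n=-1,\qquad \tilde V_n\le A-A_+(\rho)\ \text{ if }\tilde\sigma_n=+1.\tag{8}$$

The first is an equality when $n\rho$ is an integer.

Put $Y(n)=\sum_{1\le j\le n}(\sigma_j-\tilde\sigma_j)$, with $Y=0$ for $n\le0$. On any substrate with $|\sigma_j|\le1$,

$$V_{n+1}-\tilde V_{n+1}=Y(n)-\bar Y(n)+o(1).$$

Suppose $A>A_-(\rho)$, $n$ is large, and $Y(n)$ equals its running maximum. If $\tilde\sigma_{n+1}=-1$, then (8) gives $V_{n+1}>0$, so $Y$ cannot rise. Thus $Y$ is bounded above. In the same way, $Y$ is bounded below if $A<A_+(\rho)$. Taking $\rho$ on either side of $\rho(A)$ proves the first claim.

Now take a bare surface and $\rho=\rho(A)$. If $\rho=p/q$ and $A<A_+(\rho)$, then $P(n)-n\rho$ is bounded below. Its values are multiples of $1/q$, so it attains a minimum. Since $F'\le\rho$, $F$ is linear from that point on.

Conversely, suppose $F$ is linear beyond a contact $x$. There $P-F$ is eventually periodic if $\rho$ is rational, and equidistributed in $(0,1)$ otherwise. So there are arbitrarily large $z$ at which $P-F$ attains its maximum over $[x,z]$. At such a $z$, $\sigma_z=+1$. The quantity

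$$\Delta_k=M(z-1)-M(z-1-k)-\big(2\lceil(k+1)\rho\rceil-2-k\big)$$

is nonnegative for $k<z-x$, by the choice of $z$. For the remaining $k$ it is at least $(1-2\rho)\max(k-z,0)-C$, with $C$ independent of $z$. This holds because $M(n)=(2\rho-1)n+O(1)$ in the film and $M=0$ below it. Hence

$$0\ge V_z=A-A_+(\rho)+\sum_kd_k\Delta_k\ge A-A_+(\rho)+(1-2\rho)\sum_{k>z}J_k-CJ_{z-x}.$$

The last sum is of order $z^{1-\nu}$ and dominates $J_{z-x}$. Thus $A<A_+(\rho)$. Since $A\ge A_-(\rho)$, the density $\rho$ is rational.

It remains to exclude (5), where now $\rho=p/q$. In (5), layers $x+1$ and $x+q$ are plus, so $x\ge1$ and layer $x$ is minus. Let a star denote the stacking $P^*=\lceil F\rceil$. It agrees with the film through layer $x+q-1$, so $V^*_x>0\ge V^*_{x+q}$.

The function $v=U_q^*-(2p-q)$ is nonpositive for $t\ge0$ and vanishes for $t\ge x-1$. Identity (3), which holds for any stacking, gives $\bar v(x-1)>0$. By Lemma 2, $\bar v(t)>0$ for all later $t$. Thus $V^*_{x+mq}$ decreases strictly with $m$. Its limit is $A-A_-(\rho)$, by the equality case of (8). This makes $A<A_-(\rho)$, a contradiction. Theorem 2 follows, as does Theorem 1 for $\nu>1$. ∎

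The staircase (6) is not the equilibrium one. The ground state of (1) saturates at $A=2\zeta$. In the present normalization its steps have width [2]

$$w_q^{\rm eq}=2\sum_{m\ge1}mq\,(J_{mq-1}-2J_{mq}+J_{mq+1}).$$

The saturation fields differ by a factor $2$, whereas $w_q^{\rm eq}/w_q\to\nu+1>2$ as $q\to\infty$. No rescaling of $A$ can therefore make the two staircases agree. At $\nu=2$, for example, alternation survives to one half of the saturation field in growth, but only to a fraction $6\ln2/\pi^2\approx0.42$ of it in equilibrium.

For $\nu\le1$ the question is how slowly the film relaxes. Let $\langle\sigma\rangle=M(N)/N$.

**Theorem 3.** *Let $\nu\le1$ and $B=A-\eta>0$. The film contains infinitely many phases, and $\rho_\infty=1/2$. For $\nu<1$,*

$$\langle\sigma\rangle\sim-B\,\frac{\sin\pi\nu}{\pi\nu}\,N^{\nu-1}.\tag{9}$$

*For $\nu=1$, where $B=A-\ln2$ and $\gamma_E$ denotes Euler's constant,*

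$$\langle\sigma\rangle=-\frac{B}{\ln N-\ln\ln N+\ln B+\gamma_E-1+o(1)}.\tag{10}$$

*Proof.* The alternating background can be removed exactly. The sequence $K_k=\sum_{m\ge0}(-1)^mJ_{k+m}$ is positive and decreasing, with $K_1=\eta$ and $K_k+K_{k+1}=J_k$. Put $L_k=2K_{k+1}$, so that $J_{k+1}\le L_k\le J_k$, and put $\delta_n=-(\sigma_n+\sigma_{n-1})/2$. Then (2) becomes

$$V_n=A+\eta\sigma_{n-1}-W_n,\qquad W_n=\sum_{k\ge1}L_k\delta_{n-k}.\tag{11}$$

Apart from $\delta_1=1/2$, $\delta_n$ is $1$ at a *defect*, meaning a minus layer which follows another, and $0$ elsewhere. Also $D(N)=\sum_{n\le N}\delta_n=-M(N)+\sigma_N/2$.

A layer following a minus layer is a defect exactly when $W_n<B$. There are thus infinitely many defects $t_1<t_2<\cdots$, since otherwise $W_n\to0$. Between defects $W$ decreases. If $\ell_j=t_{j+1}-t_j\ge3$, then layer $t_{j+1}-2$ is plus, so $W\ge B$ there. Consequently

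$$W_n<B+L_{n-t_j}\ \ (t_j<n\le t_{j+1}),\qquad W_n\ge B\ \ (t_j<n\le t_{j+1}-2).\tag{12}$$

In particular $W$ is bounded, and

$$D(N)\sum_{k\le N}L_k\le\sum_{n\le2N}W_n=O(N).$$

As $\sum L_k$ diverges, $D(N)=o(N)$. Thus $\rho_\infty=1/2$, which excludes (5) and completes the proof of Theorem 1. Since defects never cease, the slope $1/2$ is never reached, and there are infinitely many phases.

Defects have zero density, so by (12) the mean of $W_n$ tends to $B$. As $z\uparrow1$,

$$\Big(\sum_kL_kz^k\Big)\Big(\sum_n\delta_nz^n\Big)\sim\frac B{1-z}.$$

The first factor is asymptotic to $\Gamma(1-\nu)(1-z)^{\nu-1}$ for $\nu<1$, and to $-\ln(1-z)$ for $\nu=1$. Karamata's Tauberian theorem [10] gives (9) in the first case and $D(N)\sim BN/\ln N$ in the second.

To refine the case $\nu=1$, introduce the concave function $G(n)=n-2F(n)$. It obeys $-M\le G<-M+2$. Since $-M(t_j)=j+1$ and $-M(t_j-2)=j-1$, we have $t_j=G^{-1}(j+1)+O(1)$. The function $G^{-1}(j)$ is convex and asymptotic to $j\ln j/B$, so $\ell_j\sim\ln j/B$.

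Write $\Lambda(n)=\sum_{k\le n}L_k=\ln n+c_0+o(1)$, and note that $L_k-L_{k+1}\le2/k^2$. Fix a gap, and put $\ell=\ell_j$ and $x_m=t_j-t_{j-m}$. The defect at $t_{j-m}$ contributes

$$\Lambda(x_m+\ell)-\Lambda(x_m)-\ell L_{x_m+\ell}$$

to the sum of $W_n-W_{t_{j+1}}$ over $t_j<n\le t_{j+1}$.

For $m=0$ this is $\ln\ell+c_0-1+o(1)$. For fixed $m\ge1$ we have $x_m\sim m\ell$, so it tends to $\ln(1+1/m)-1/(m+1)$. These limits sum to $1-\gamma_E$. The limit may be taken term by term: $x_m\ge cm\ell$ uniformly for some $c>0$, so the $m$th term is $O(m^{-2})$. The contribution of $\delta_1$ tends to zero.

The same bound gives

$$0<B-W_{t_{j+1}}\le W_{t_{j+1}-2}-W_{t_{j+1}}=O(\ell^{-2}).$$

The sum of $W_n$ over the gap is therefore $B\ell_j+\ln\ell_j+c_0-\gamma_E+o(1)$. Adding the gaps,

$$\sum_{n\le N}W_n=BN+D(N)\big[\ln\ln N-\ln B+c_0-\gamma_E+o(1)\big].\tag{13}$$

On the other hand,

$$\sum_{n\le N}W_n=\sum_{t<N}\delta_t\,\Lambda(N-t)=D(N)\big[\ln N+c_0-1+o(1)\big].\tag{14}$$

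Here the points $t_j/N$ become uniform on $[0,1]$, and $\int_0^1\ln(1-u)\,du=-1$. Their spacing, of order $\ln N/N$ near $u=1$, controls the singularity. Equating (13) and (14) gives (10). ∎

This accounts for the empirical fit $\langle\sigma\rangle=[7-2.9\ln N]^{-1}$ reported in [5] for $A=1$. The explicit terms of (10) give $-1/\langle\sigma\rangle$ a slope against $\ln N$ of $(1-1/\ln N)/(1-\ln2)$. That is $2.9$ at $N=10^4$, and it rises slowly to $3.26$.

A film of finite thickness cannot show every phase, so it remains to decide which are seen. For a reduced fraction $0<p/q<\rho_\infty$, let $x$ be the number of layers in blocks of lower density. Let $T\ge0$ be the thickness of the phase $p/q$, with $T=0$ if it is skipped. Write $g=1-2F'\le1$, and let $\Pi(N)$ count the phases which begin in the first $N$ layers.

**Theorem 4.** *For any $\nu>0$, if $x>q$ then*

$$T>\frac{2\nu\,(x-q)^\nu}{q^{\nu+1}\,g(x-q)}-q.\tag{15}$$

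*For $\nu=1$ and $A>\ln2$ there are constants $c_1,c_2>0$ such that, for large $N$,*

$$c_1\frac{N^{2/3}}{(\ln N)^{4/3}}\le\Pi(N)\le c_2\frac{N^{2/3}}{(\ln N)^{2/3}}.\tag{16}$$

*Proof.* Put $j=x-q$, $y=x+T$ and $b=y-j=T+q$. Since $x$ and $y$ are contacts, $P(x)-P(j)<p$ and $P(y+q)-P(y)>p$. Hence

$$U_b(j+q)-U_b(j)=U_q(y)-U_q(j)\ge4.$$

Let $c=U_b(j)+2$, and let $n\ge j$ be the first point with $U_b(n+1)>c$. Then $j<n<j+q$ and $U_b(n)=c$, so $\bar U_b(n)>c$ by (4).

Now $U_b\le c$ on $[0,n]$, by Lemma 3 and the choice of $n$. Moreover $U_b(j)=c-2$, and $U_b(t)=M(t+b)\le0$ for $t<0$. It follows that

$$0<\bar U_b(n)-c\le-2d_{q-1}-cJ_{n+1}.$$

As $d_{q-1}\ge\nu q^{-\nu-1}$, this gives $-c>2\nu q^{-\nu-1}j^\nu$. But, with $G(n)=n-2F(n)$ as before,

$$-c=M(j)-M(y)-2<G(y)-G(j)\le b\,g(j).$$

This proves (15).

For $\nu=1$, (10) reads $G(N)=N\phi(N)+o(N/\ln^2N)$, where

$$\phi(N)=\frac{B}{\ln N-\ln\ln N+\ln B+\gamma_E-1}.$$

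By concavity, $g(N)$ lies between the chord slopes of $G$ on $[N/\lambda,N]$ and $[N,\lambda N]$. Letting $N\to\infty$ and then $\lambda\downarrow1$ gives $g(N)=\phi(N)-(B+o(1))/\ln^2N$. The densities swept between depths $N/2$ and $N$ thus span an interval of length

$$\Delta\sim\frac{B\ln2}{2\ln^2N}.$$

By (15), for large $N$ every fraction inside this interval with $q\le Q=(N\ln N/2B)^{1/3}$ has $T>0$. By Möbius inversion there are $3\Delta Q^2/\pi^2+O(Q\ln Q)$ such fractions. This is the lower bound.

The upper bound is Jarník's argument for convex lattice polygons [11]. For any $Q$, at most $1+\Delta Q^2$ of the phases beginning between depths $N/2$ and $N$ have $q\le Q$, since their densities differ by at least $Q^{-2}$. At most $1+N/Q$ have longer periods. Take $Q=(N/\Delta)^{1/3}$ and sum over $N,N/2,N/4,\dots$. ∎

For $\nu\le1$ the initial run of minus layers grows without bound as $A\to\infty$, and so does $x$. By (15), every prescribed rational phase of density below $1/2$ is then present in a sufficiently strong field, with as many periods as desired.

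The antiscreening observed in [5], in which the potential falls within each phase, also follows. In a phase $p/q$ put $v=U_q-(2p-q)$. This is nonpositive before the phase and zero while the periodicity lasts. By (3), the change of potential over one period is $-\bar v$. Lemma 2 shows that once this change is negative, it stays negative for the rest of the phase. By Theorem 1 the periodicity can break only through an upward step of $U_q$, and by (4) that requires a falling potential. Antiscreening is thus the mechanism by which every phase ends.

To summarize, frozen layer-by-layer growth produces an exactly ordered sequence of commensurate phases for every power-law repulsion. In the intermediate range of fields, the sequence is infinite for $\nu\le1$, with relaxation laws (9) and (10). For $\nu>1$ it is almost always finite, and it ends on the kinetic staircase (6) instead of the equilibrium one. The power of the logarithm in (16), and the growth of $\Pi(N)$ for $\nu<1$, are not determined here.

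---

[1] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).

[2] P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[3] J. Nagumo and S. Sato, Kybernetik **10**, 155 (1972).

[4] M. Hata, J. Math. Kyoto Univ. **22**, 155 (1982).

[5] G. J. Ackland, Phys. Rev. E **66**, 041605 (2002); arXiv:cond-mat/0205102.

[6] J. Jędrzejewski and J. Miękisz, Europhys. Lett. **50**, 307 (2000); A. van Enter, H. Koivusalo and J. Miękisz, arXiv:1906.12103.

[7] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[8] S. Brlek, J.-O. Lachaud, X. Provençal and C. Reutenauer, Pattern Recognit. **42**, 2239 (2009); A. De Luca, G. Fici and A. Frosini, arXiv:2502.19926. These works characterize digitally convex words, and do not consider a growth rule.

[9] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[10] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.5. The form used is this: if $a_n\ge0$, $\alpha\ge0$ and $S$ is slowly varying, then $\sum a_nz^n\sim(1-z)^{-\alpha}S(1/(1-z))$ as $z\uparrow1$ if and only if $\sum_{n\le N}a_n\sim N^\alpha S(N)/\Gamma(1+\alpha)$.

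[11] V. Jarník, Math. Z. **24**, 500 (1926).
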